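\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ds}{{D\mkern-11.5mu/\,}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tg}{\tau_{\rm grav}}

\title{Theta Functions and Stable Circles\\ in Supergravity on ${\bf R}^3\times{\bf S}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Taub-NUT superpotential of four-dimensional ${\cal N}=1$ supergravity on a circle, coupled to any compact connected gauge group and to non-chiral matter. The one-loop determinants are found in closed form for all masses, Wilson lines and fluxes. They are not holomorphic, but the non-holomorphic part is exactly the one-loop shift of the chiral coordinates, which we compute separately. For an abelian gauge group with massive matter the superpotential is proportional to a Riemann theta function, while massless charged fields truncate the theta series. The decompactification instability of pure supergravity then disappears precisely at the singular points of the theta divisor. For example, supergravity with two unmixed photons has supersymmetric vacua on ${\bf R}^{1,2}\times{\bf S}^1$ at every large radius.
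\end{abstract}

\section{Introduction and Summary}

This paper concerns four-dimensional ${\cal N}=1$ supergravity on a spatial circle, coupled to gauge fields and matter. We compute the superpotential generated by gravitational instantons and find that, unlike in the minimal theory, it can leave the circle stable.

Grimm and Savelli \cite{GS} proposed that Taub-NUT space generates a superpotential for the radius $R$. They also considered gauge instantons on this space and related the classical action to the three-dimensional chiral coordinates. The quantum calculation was carried out by Tong and Turner \cite{TT} for pure supergravity. With $M$ the reduced Planck mass and $\sigma_0$ the dual of the Kaluza-Klein photon, they found
\begin{equation}
\cW\propto\Lambda_{\rm grav}^{41/24}\,e^{-{\cal S}},\qquad
{\cal S}=2\pi^2M^2R^2+\tfrac{7}{48}\log(M^2R^2)+i\sigma_0 ,
\label{old}
\end{equation}
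where $\Lambda_{\rm grav}$ is the scale set by the running Gauss-Bonnet coupling. This has no supersymmetric vacuum at large $R$, and the circle grows without bound. As far as we know, the one-loop calculation has not been done for any theory with gauge fields or matter.

A gauge group of rank $r$ adds Wilson lines $u^i$ and dual photons $\sigma_i$. Together with $R$ and $\sigma_0$ they form chiral coordinates $T_0$ and $T_i$. Taub-NUT can now carry a flux $n\in{\bf Z}^r$, and our main result is the sum over these sectors,
\begin{equation}
\cW={\cal C}\,e^{-T_0}\sideset{}{'}\sum_{n\in{\bf Z}^r}e^{i\pi\tau(n,n)-n\cdot T}\,
\prod_\rho\Big(\frac{m_\rho}{\mu}\Big)^{\frac12\nu(\rho\cdot(u+n))} .
\label{main}
\end{equation}
Here $\tau$ is the matrix of complex gauge couplings at the scale $\mu$, the product runs over the weights $\rho$ of the matter fields, $m_\rho$ are their masses, and
\begin{equation}
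\nu(\xi)=\tfrac12\lfloor\xi\rfloor\big(\lfloor\xi\rfloor+1\big).
\label{nu}
\end{equation}
The prime restricts the sum to those $n$ with $|\alpha\cdot(u+n)|<1$ for every root $\alpha$, and $0^0$ is read as $1$. The constant ${\cal C}$ is given in \eqref{C}. The coordinates $T$ follow from the function \eqref{prepot} through \eqref{T}. Three features of the result deserve comment.

\subsubsection*{Determinants and Holomorphy}

The determinants around a NUT with flux are complicated functions of $R$, $u$ and the masses, built from Bessel functions or Hurwitz zeta functions. They are consistent with holomorphy because a single function $\cF(R^2,u)$ controls two different quantities. Its Hessian gives the one-loop kinetic terms, while a Legendre-type transform of it gives the logarithm of the determinants. We derive these two statements separately. The matching of the two $7/48$'s in \cite{TT} is the case of zero charge and zero mass. We also obtain the one-loop K\"ahler potential.

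A similar relation is known in gauge theory without gravity. Monopole determinants on ${\bf R}^3\times{\bf S}^1$ were computed in \cite{CDP,PSU,PS,APT}, and were tied to the one-loop kinetic terms in \cite{PSU,APT}.

\subsubsection*{Theta Functions and Their Truncations}

If the gauge group is abelian and all charged matter is massive, \eqref{main} is proportional to the Riemann theta function $\Theta(z|\hat\tau)$, where $\hat\tau$ is the infra-red coupling and $z$ is linear in the $T_i$. Massless charged fields remove most of the terms. With a semisimple gauge group $G$ and no matter, exactly $|\pi_1(G)|$ terms remain.

Sums over line bundles on Taub-NUT are known to give theta functions in other settings \cite{DHSV,Witten}. A theta function superpotential with a supersymmetric vacuum was found in F-theory by Donagi, Grassi and Witten \cite{DGW}, where it comes from an infinite family of divisors. In our case it follows from four-dimensional supergravity alone.

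\subsubsection*{Stable Circles}

Instantons with different fluxes interfere. We will show that, in the abelian theories just described, the vacua at large radius are exactly the solutions of
\begin{equation}
\Theta(z|\hat\tau)=0,\qquad \frac{\partial\Theta}{\partial z_i}(z|\hat\tau)=0 .
\label{sing}
\end{equation}
They are supersymmetric, have zero energy, and leave $R$ free. A stable circle therefore exists if and only if $\hat\tau$ lies in the Andreotti-Mayer locus \cite{AM}, the set of period matrices whose theta divisor is singular. This never happens for one photon. For two photons without kinetic mixing it always does.

\subsubsection*{What is Assumed}

The calculation is semi-classical. We take three things from \cite{TT}: the rule that one sums over circle bundles over ${\bf S}^2$ at infinity but not over ${\bf RP}^2$, the fluctuation operators of the gravity multiplet, and the measure for its zero modes. Each is stated where it is used. The numerical factor in ${\cal C}$ is inherited from that measure, and none of our other conclusions depends on it.

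We do not treat Yukawa couplings in the superpotential, field-dependent gauge couplings or chiral matter. The last of these generically lifts the Wilson lines already in perturbation theory \cite{AR}.

\subsubsection*{The Plan of the Paper}

Section \ref{classical} sets up the reduction and explains how a Hessian kinetic matrix determines the chiral coordinates. Section \ref{pert} computes this matrix at one loop. Section \ref{nonpert} contains the instanton determinants, the superpotential and the vacua. A reader interested only in the outcome can go from Sections \ref{classical} and \ref{summary} directly to Section \ref{super}.

\section{Classical Aspects}\label{classical}

We couple ${\cal N}=1$ supergravity to vector multiplets of a compact connected group $G$, of rank $r$ and dimension $n_V$, and to $n_C$ chiral multiplets in a real representation. Conjugate pairs of representations are included. The tree-level superpotential consists of mass terms, and we use chiral rotations to make the masses real and non-negative. There are no Fayet-Iliopoulos terms, and the matter fields are held at the origin.

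We choose a basis of the Cartan algebra in which the lattice of magnetic charges is ${\bf Z}^r$, so that all weights are integer vectors. For gauge fields in the Cartan algebra, the Euclidean action is
\begin{equation}
S=\int d^4x\sqrt g\,\Big(-\frac{M^2}{2}\cR+\frac14\kappa_{ij}F^i_{ab}F^{j\,ab}\Big)
-\frac{i\vartheta_{ij}}{8\pi^2}\int F^i\wedge F^j ,
\end{equation}
together with the Gibbons-Hawking, Gauss-Bonnet and Pontryagin terms. The last two have a complex coefficient $\tg$, normalised as in \cite{TT} so that they contribute $\tg$ to the action of Taub-NUT. We write
\[
\tau=\frac{\vartheta}{2\pi}+2\pi i\kappa ,
\]
and let $g^2$ denote the typical size of $\kappa^{-1}$. Throughout, $g^2\ll1$ at the scale $1/R$ and $gMR\gg1$.

\subsection{Reduction on a Circle}

The fermions are periodic around the circle, and the bosonic fields take the form
\begin{equation}
ds^2=\frac{L^2}{R^2}\,ds^2_{(3)}+R^2\eta^2,\qquad A^i=u^i\eta+B^i,\qquad \eta=d\phi+B^0 .
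\end{equation}
Here $\phi$ has period $2\pi$ and $L$ is a reference length. The three-dimensional Planck mass is $M_3=2\pi LM^2$. We take $u$ generic, meaning that $\lambda\cdot u\notin{\bf Z}$ for every non-zero root or weight $\lambda$. The complement of these walls is a union of cells, and we work in one of them.

The radius can be treated as one more Wilson line. With $I=0,1,\dots,r$, define
\[
y^I=(R^2,u^i),\qquad F^0=d(R^2\eta).
\]
All the two-forms $F^I$ then decompose in the same way,
\[
F^I=dy^I\wedge\eta+H^I,\qquad H^0=y^0dB^0,\qquad H^i=dB^i+y^idB^0 .
\]
Apart from the three-dimensional Einstein-Hilbert term and the topological terms, the reduced action is
\begin{equation}
\frac14\int d^4x\sqrt g\;h_{IJ}F^I_{ab}F^{J\,ab}
=\pi\int d^3x\sqrt{g_{(3)}}\;h_{IJ}\Big(\frac{L}{R^2}\,\partial y^I\!\cdot\partial y^J+\frac{R^2}{L}\,H^I\!\cdot H^J\Big),
\label{hact}
\end{equation}
where $H\cdot H=\frac12H_{kl}H^{kl}$ and
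\begin{equation}
h_{00}=\frac{M^2}{2R^2},\qquad h_{0i}=0,\qquad h_{ij}=\kappa_{ij}.
\label{htree}
\end{equation}
The $h_{00}$ term reproduces the usual Kaluza-Klein kinetic terms. In particular its scalar part is $M_3(\partial R/R)^2$.

\subsection{Dual Photons and Chiral Coordinates}\label{dual}

The one-loop action will again be of the form \eqref{hact}, so we dualise the photons for a general matrix $h_{IJ}(y)$. Add the term $\frac{i}{2\pi}\int d\sigma_I\wedge dB^I$, with $\sigma_I$ of period $2\pi$. Combined with the theta term it becomes $\frac{i}{2\pi}\int\varsigma_I\wedge H^I$, where
\[
\varsigma_i=d\sigma_i-\vartheta_{ij}du^j,\qquad \varsigma_0=(d\sigma_0-u^id\sigma_i)/y^0 .
\]
Integrating out $H^I$ leaves the sigma model
\begin{equation}
{\cal L}=\frac{L}{16\pi^3R^2}\,h^{IJ}e_I\cdot\bar e_J,\qquad e_I=4\pi^2h_{IJ}\,dy^J+i\varsigma_I ,
\label{sigma}
\end{equation}
with $h^{IJ}$ the inverse of $h_{IJ}$.

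Suppose that $h_{IJ}=\partial_I\partial_J\cF$ for some function $\cF(y)$. Define
\begin{equation}
\begin{split}
T_i&=4\pi^2\partial_i\cF-i\vartheta_{ij}u^j+i\sigma_i ,\\
T_0&=4\pi^2(y^I\partial_I-1)\cF-\tfrac i2\vartheta(u,u)+i\sigma_0 .
\end{split}
\label{T}
\end{equation}
Differentiating gives
\begin{equation}
e_i=dT_i,\qquad y^0e_0=dT_0-u^idT_i ,
\label{e}
\end{equation}
so the metric \eqref{sigma} is Hermitian in the coordinates $T$. It is also K\"ahler, with
\begin{equation}
K=-\frac{2}{M^2}\,\frac{\partial\cF}{\partial y^0}.
\label{K}
\end{equation}
To see this, put $t_I={\rm Re}\,T_I$. The real part of \eqref{e} gives $dK=-(dt_0-u^idt_i)/2\pi^2M^2y^0$. Differentiating once more,
\[
\frac{\partial^2K}{\partial t_I\partial t_J}\,dt_Idt_J
=\frac{1}{2\pi^2M^2y^0}\Big(dy^0\,\frac{dt_0-u^idt_i}{y^0}+du^idt_i\Big)
=\frac{2}{M^2R^2}\,h_{IJ}\,dy^Idy^J .
\]
Multiplying by $M_3/4$ gives the scalar term in \eqref{hact}, so ${\cal L}=M_3K_{I\bar J}\,\partial T_I\cdot\partial\bar T_J$. This construction is a form of the Legendre transform between linear and chiral multiplets \cite{HKLR}.

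The classical matrix \eqref{htree} is the Hessian of
\begin{equation}
\cF_{\rm cl}=\tfrac12M^2R^2(\log v-1)+\tfrac12\kappa(u,u),\qquad v\equiv4\pi^2M^2R^2 .
\end{equation}
It gives $K=-\log v$ and the classical coordinates, familiar from \cite{GS},
\begin{equation}
T^{\rm cl}_0=2\pi^2M^2R^2-i\pi\tau(u,u)+i\sigma_0,\qquad T^{\rm cl}_i=-2\pi i\,\tau_{ij}u^j+i\sigma_i .
\label{Tcl}
\end{equation}
The classical target is complex hyperbolic space, whose holonomy is $U(r+1)$. This metric and its small K\"ahler deformations have only one parallel complex structure, up to sign. The $T_I$ are therefore the coordinates selected by supersymmetry.

\section{Perturbative Aspects}\label{pert}

We now integrate out the fluctuations at one loop. We first state the result and then derive it.

\subsection{Summary}\label{summary}

The spectrum enters through a list of weights $\lambda$, each with a mass $m_\lambda$ and a coefficient $c_\lambda$:
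\begin{center}
\begin{tabular}{lccc}
 & $\lambda$ & $m_\lambda$ & $c_\lambda$\\ \hline
gravity multiplet & $0$ & $0$ & $-7/4$\\
each of the $n_V$ vector multiplets & a root, or $0$ & $0$ & $-3/4$\\
each of the $n_C$ chiral multiplets & $\rho$ & $m_\rho$ & $+1/4$
\end{tabular}
\end{center}
The one-loop action has the form \eqref{hact}, and $h_{IJ}$ is the Hessian of
\begin{equation}
\cF=\cF_{\rm cl}+\frac1{8\pi^2}\sum_\lambda c_\lambda\,f(\lambda\cdot u;R,m_\lambda).
\label{prepot}
\end{equation}
The function $f$ is periodic in its first argument,
\begin{equation}
f(\xi;R,m)=B_2(\{\xi\})\log\frac{\mu^2}{m^2}-\frac{2}{\pi^2}\sum_{w=1}^\infty\frac{\cos2\pi w\xi}{w^2}\,K_0(2\pi wmR).
\label{f}
\end{equation}
Here $B_2(\xi)=\xi^2-\xi+\frac16$, the braces denote the fractional part, and $\mu$ is the Pauli-Villars scale at which $\tau$ and $\tg$ are defined. The limit $m\to0$ is finite and is given in \eqref{f0}. The chiral coordinates and K\"ahler potential follow from \eqref{T} and \eqref{K}.

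\subsection{One-Loop Determinants}

In background Feynman gauge each field contributes a factor $\det(\Delta+m^2)^\zeta$, where
\begin{equation}
\Delta=-\nabla^2+i\lambda\cdot F_{ab}\Sigma^{ab}+(\text{curvature}),\qquad
\nabla=d-i\lambda\cdot A+\tfrac12\omega_{ab}\Sigma^{ab}.
\label{Delta}
\end{equation}
The $\Sigma^{ab}$ generate rotations, with $\Sigma^{ab}=\frac12\gamma^{ab}$ for spinors. The coupling to $F$ has the same form for spin $\frac12$ and spin $1$ because both have gyromagnetic ratio two. The trace of the curvature term is a multiple of $\cR$.

Let $d$ be the number of components of a field, and define $a$ by $\tr(X_{ab}\Sigma^{ab})^2=-2aX_{ab}X^{ab}$. The values of $(\zeta,d,a)$ for a single weight are:
\begin{itemize}
\item Chiral multiplet: scalar $(-1,1,0)$ and fermion $(\frac14,4,1)$.
\item Vector multiplet: vector $(-\frac12,4,2)$, ghost $(1,1,0)$ and gaugino $(\frac14,4,1)$.
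\item Gravity multiplet, from Section 3 of \cite{TT}: $(-\frac12,1,0)$, $(-\frac34,4,1)$, $(1,4,2)$, $(\frac14,16,12)$ and $(-\frac12,9,12)$, for spins $0,\frac12,1,\frac32,2$.
\end{itemize}
In each multiplet $\sum\zeta d=0$, and $\sum\zeta a$ is the number $c_\lambda$ in the table. Since the charged fermions pair into Dirac fermions with real masses, their determinants carry no phase.

We use the Pauli-Villars scheme of \cite{TT}, which amounts to
\begin{equation}
\int_0^\infty\frac{dt}{t}\,e^{-m^2t}\ \longrightarrow\ \log\frac{\mu^2}{m^2}.
\label{PV}
\end{equation}
Massless fields are given a small mass that is removed at the end.

A background field strength also mixes the graviton with the photons, and the gravitino with the gauginos. For canonically normalised fields the mixing vertex is of order $F/gM$, to be compared with a derivative of order $1/R$. The backgrounds of interest have $F\sim1/R^2$, so the effect on the determinants is of order $1/(gMR)^2$. We drop it. Section \ref{zero} explains why this does not affect the superpotential.

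\subsection{Two-Derivative Effective Action}\label{twoderiv}

The one-loop action is $\sum\zeta\int\frac{dt}{t}e^{-m^2t}\,{\rm Tr}\,e^{-t\Delta}$. We need the diagonal heat kernel to second order in derivatives of a $\phi$-independent background.

Organise the expansion by the number of generators $\Sigma$, each of which comes with at least one derivative. Terms that do not depend on the spin cancel within a multiplet, because $\sum\zeta d=0$. Terms with one generator are traceless. The curvature term in \eqref{Delta} contributes a multiple of $\cR$. What remains are terms with two generators. These have used up both derivatives, so they can be evaluated with all background fields held constant.

Choose a $\phi$-independent frame in which the horizontal part of the spin connection vanishes at the point of interest. The vertical part is minus the covariant derivative of the Killing one-form $R^2\eta$, that is, $\omega_{ab}(\partial_\phi)=-\frac12F^0_{ab}$. On the mode $e^{ip\phi}$, the derivative along the circle is therefore
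\begin{equation}
\nabla_4=\frac iR\,(p-\hat\xi),\qquad \hat\xi=\lambda\cdot u-\frac i4F^0_{ab}\Sigma^{ab}.
\label{D4}
\end{equation}
The spin connection acts as a matrix-valued Wilson line. Integrating over the three-momentum and Poisson resumming over $p\in{\bf Z}$ gives
\begin{equation}
e^{-t\Delta}(x,x)\simeq\frac1{(4\pi t)^2}\sum_{w\in{\bf Z}}E_w\,\exp\Big(\frac12X_{w\,ab}\Sigma^{ab}\Big),
\label{kernel}
\end{equation}
where
\begin{equation}
E_w=\exp\Big(-\frac{\pi^2w^2y^0}{t}+2\pi iw\,\lambda\cdot u\Big),\qquad
X_w=\pi wF^0-2it\,\lambda\cdot F .
\end{equation}
The symbol $\simeq$ means that the formula captures the terms in which every derivative is accompanied by a generator. At second order their ordering does not matter inside a trace. Each multiplet thus contributes
\begin{equation}
-\frac{c_\lambda}{4}\int\frac{dt}{t}\,\frac{e^{-m^2t}}{(4\pi t)^2}\sum_wE_w\,X_{w\,ab}X_w^{ab}
\label{L1}
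\end{equation}
to the four-dimensional Lagrangian, together with a term proportional to $\cR$. The expression \eqref{L1} is of the form \eqref{hact}.

\subsubsection*{The Ricci Scalar Term}

The $w=0$ part of the $\cR$ term renormalises $M$. The rest can be written as $-\frac12\delta M^2(R,u)\,\cR$, with $\delta M^2$ of order $1/R^2$. Like any such term it must be accompanied by its Gibbons-Hawking term. We remove both by rescaling the four-dimensional metric by $1+\delta M^2/M^2$, which affects the remaining terms only at higher order. From now on $R$ is the radius in the rescaled metric, so that
\begin{equation}
M^2R^2=(M^2+\delta M^2)R^2_{\rm old}.
\label{rescale}
\end{equation}
The right-hand side is also the combination that the corrected boundary term produces in the action of Taub-NUT. Using the new $R$ in both places therefore accounts for $\delta M^2$ completely. In pure supergravity \eqref{rescale} is a constant shift, but here it depends on $u$. The terms \eqref{L1} contain only first derivatives and need no boundary term.

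\subsection{Supersymmetry and the Complex Structure}

We now show that the correction to $h_{IJ}$ is a Hessian. From the definition of $E_w$,
\[
F^I_{ab}\,\partial_IE_w=-\frac{\pi w}{t}\,X_{w\,ab}\,E_w
\quad\Rightarrow\quad
F^I_{ab}F^{J\,ab}\,\partial_I\partial_JE_w=\frac{\pi^2w^2}{t^2}\,X_{w\,ab}X_w^{ab}\,E_w .
\]
The terms in \eqref{L1} with $w\neq0$ are therefore $\frac14F^I_{ab}F^{J\,ab}\partial_I\partial_J$ acting on
\[
-\frac{c_\lambda}{16\pi^4}\sum_{w\neq0}\frac1{w^2}\int\frac{dt}{t}\,e^{-m^2t}E_w
=-\frac{c_\lambda}{4\pi^4}\sum_{w\geq1}\frac{\cos(2\pi w\lambda\cdot u)}{w^2}\,K_0(2\pi wmR).
\]
The term with $w=0$ gives $\delta h_{ij}=\frac{c_\lambda}{4\pi^2}\lambda_i\lambda_j\log(\mu^2/m^2)$. Within a cell this is the Hessian of $\frac{c_\lambda}{8\pi^2}B_2(\{\lambda\cdot u\})\log(\mu^2/m^2)$. Adding the two pieces gives \eqref{prepot}. We did not impose supersymmetry on the effective action, so the Hessian property is a check on the calculation.

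Using $B_2(\{\xi\})$ in place of $\xi^2$ shifts the $T_I$ by constants in each cell, and makes the massless limit finite. To take that limit, use $K_0(x)\approx-\log(x/2)-\gamma_E$ and
\begin{equation}
\sum_{w\geq1}\frac{\cos2\pi w\xi}{\pi^2w^2}=B_2(\{\xi\}).
\label{fourier}
\end{equation}
The $\log m$ terms cancel, leaving
\[
f(\xi;R,0)=B_2(\{\xi\})\log(\pi^2e^{2\gamma_E}\mu^2R^2)+\frac2{\pi^2}\sum_{w\geq1}\frac{\log w}{w^2}\cos2\pi w\xi .
\]
By Hurwitz's formula, for $0\leq\xi<1$ this equals
\begin{equation}
f(\xi;R,0)=B_2(\xi)\Big(\log\frac{\mu^2R^2}{4}+2\Big)-2\zeta'(-1,\xi)-2\zeta'(-1,1-\xi).
\label{f0}
\end{equation}

There are two useful special cases. The derivative that enters $T_i$ is
\[
\partial_\xi f=(2\xi-1)\log\frac{\mu^2R^2}{4}-2\log\frac{\Gamma(\xi)}{\Gamma(1-\xi)},
\]
which contains the ratio of Gamma functions familiar from the rigid theory \cite{PSU,APT}. Second, a neutral massless multiplet shifts $T_0$ by
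\begin{equation}
\frac{c_\lambda}{2}\Big(\frac R2\partial_R-1\Big)f(0;R,0)=-\frac{c_\lambda}{12}\log\frac{\mu^2R^2}{A_0},
\qquad A_0=4e^{24\zeta'(-1)-1}.
\label{neutral}
\end{equation}
For $c_\lambda=-7/4$ this is the logarithm in \eqref{old}, up to an additive constant.

\section{Non-Perturbative Aspects}\label{nonpert}

We turn to the instantons. Following the rule of \cite{TT}, the supersymmetric geometries to be included are the multi-Taub-NUT spaces, with $k\geq1$ centres. For non-abelian $G$ there are also the usual monopole contributions with $k=0$ \cite{DHK}. They do not depend on $T_0$ and are to be added to our result.

\subsection{Gravitational Instantons with Flux}

We will see in Section \ref{zero} that only a single centre carrying an abelian gauge field contributes. The solution is
\begin{equation}
ds^2=U\,d{\bf x}\cdot d{\bf x}+\frac{R^2}{U}\,\eta^2,\qquad A=\frac{s}{U}\,\eta,\qquad
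U=1+\frac{R}{2|{\bf x}|},
\label{TN}
\end{equation}
with $d\eta=-\star_3dU/R$, so that $\oint_{{\bf S}^2}d\eta=2\pi$. In this section $R$ and $u$ denote asymptotic values, and $L=R$. With the orientation $d^3x\wedge\eta$, both the curvature and $F$ are self-dual. The stress tensor of $F$ vanishes, so \eqref{TN} is an exact solution for any constant $s$ in the Cartan algebra.

The holonomy at infinity is $e^{2\pi is}$. Fixing it to be $e^{2\pi iu}$ requires
\[
s=u+n,\qquad n\in{\bf Z}^r .
\]
In the gauge where the Wilson line equals $u$, we have $B^i=n^iB^0$ at infinity. From three dimensions the solution is thus a monopole of charge $(1,n)$.

The gravitational action is $2\pi^2M^2R^2+\tg$ \cite{TT}, and Stokes' theorem gives $\int F^i\wedge F^j=4\pi^2s^is^j$. Including the coupling to the dual photons, the action is
\begin{equation}
\begin{split}
S_n&=2\pi^2M^2R^2+\tg-i\pi\tau(s,s)+i\sigma_0+in\cdot\sigma\\
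&=T^{\rm cl}_0+n\cdot T^{\rm cl}-i\pi\tau(n,n)+\tg .
\end{split}
\label{Sn}
\end{equation}

\subsection{Determinants Around the NUT}

Take $\gamma^5=-\gamma^1\gamma^2\gamma^3\gamma^4$, so that self-dual two-forms act only on spinors with $\gamma^5=+1$. Let $\Delta_\pm$ be the two chiral blocks of $-\Ds^2$ for a field of weight $\lambda$. They depend on the gauge field only through $\xi=\lambda\cdot s$. Define
\begin{equation}
D(\xi,m)=\frac{\det(\Delta_++m^2)}{\det(\Delta_-+m^2)} .
\end{equation}

The negative chirality spin bundle is flat. It follows that $\Delta_-$ is two copies of the scalar operator, and that the vector operator is two copies of $\Delta_+$ \cite{DD}. Write $d_\pm=\det(\Delta_\pm+m^2)$. A chiral multiplet and a vector multiplet contribute, respectively,
\[
d_-^{-1/2}\,(d_+d_-)^{1/4}=D^{1/4},\qquad d_+^{-1}\,d_-^{1/2}\,(d_+d_-)^{1/4}=D^{-3/4}.
\]
For the gravity multiplet, Section 4.2 of \cite{TT} gives $\mu^2(\mu^2R^2/A_0)^{-7/48}$ once the zero modes are removed. We will see below that this equals $\mu^2D(0,0)^{-7/4}$. The complete one-loop factor is then
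\begin{equation}
Z_n=\mu^2\prod_\lambda D(\lambda\cdot s,m_\lambda)^{c_\lambda},
\label{Z}
\end{equation}
with the same coefficients $c_\lambda$ as in Section \ref{pert}.

\subsubsection*{The Heat Kernel Supertrace}

As in \cite{DKMTV,TT}, we compute $D$ from a regularised index. We have
\begin{equation}
\log D=-\int\frac{dt}{t}\,e^{-m^2t}\,\cK(t),\qquad
\cK(t)=\int d^4x\sqrt g\;\tr\,\gamma^5e^{t\Ds^2}(x,x).
\label{logD}
\end{equation}
The trace with $\gamma^5$ needs two generators, so by \eqref{kernel} the integrand of $\cK$ falls off as $|{\bf x}|^{-4}$ and the integral converges. As $t\to0$ it is given by the local index density \cite{Vass},
\begin{equation}
\cK(0)=\int d^4x\sqrt g\,\Big(\frac{(\lambda\cdot F_{ab})^2}{16\pi^2}-\frac{\cR_{abcd}\cR^{abcd}}{384\pi^2}\Big)=\frac{\xi^2}{2}-\frac1{12}.
\label{K0}
\end{equation}
Here we used that the integral of $\cR_{abcd}\cR^{abcd}$ over Taub-NUT is $32\pi^2$.

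The dependence on $t$ comes entirely from infinity. Define
\[
j^a=\tr\big[\gamma^5\gamma^a(\Ds e^{t\Ds^2})(x,x)\big].
\]
The divergence acts on both arguments of the kernel. Since $\gamma^5$ anticommutes with $\Ds$, the two terms are equal, and
\[
\nabla_aj^a=2\,\partial_t\,\tr\,\gamma^5e^{t\Ds^2}(x,x)\quad\Rightarrow\quad \frac{d\cK}{dt}=\frac12\oint_\infty j .
\]
At large distance, first derivatives of the background fall off as $|{\bf x}|^{-2}$. At fixed $t$, all higher terms in the derivative expansion are $O(|{\bf x}|^{-3})$ and carry no flux. The trace in $j^a$ vanishes unless it contains a generator, which already costs one derivative. So \eqref{kernel}, expanded to first order, gives the flux exactly.

Only the $\gamma^4\nabla_4$ part of $\Ds$ contributes, because the other parts are odd in the three-momentum. By \eqref{D4}, inserting $\nabla_4$ is the same as acting with $\frac{iR}{2t}\partial_{\hat\xi}$. This multiplies the $w$th term of \eqref{kernel} by $-\pi Rw/t$. Let direction $1$ be radial and $2,3$ be tangent to the sphere. Using $\tr[\gamma^5\gamma^1\gamma^4\gamma^{23}]=-4$, we find
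\[
j^1=\frac{1}{(4\pi t)^2}\sum_w\frac{2\pi Rw}{t}\,E_w\,X_{w\,23}.
\]
The fluxes of $F^0$ and $\lambda\cdot F$ through the sphere are $2\pi R^2$ and $2\pi\xi$, and the circle has length $2\pi R$. Hence
\begin{equation}
\frac{d\cK}{dt}=\frac{\pi R^2}{4t^3}\sum_{w\in{\bf Z}}w\,\big(\pi R^2w-2it\xi\big)\,e^{-\pi^2R^2w^2/t+2\pi iw\xi}.
\end{equation}
Integrating from the initial value \eqref{K0}, and writing $\ell_w=\pi^2R^2w^2/t$, we obtain
\begin{equation}
\cK(t)=\frac{\xi^2}{2}-\frac1{12}+\sum_{w\geq1}e^{-\ell_w}\Big(\frac{\xi\sin2\pi w\xi}{\pi w}+(1+\ell_w)\frac{\cos2\pi w\xi}{2\pi^2w^2}\Big).
\label{Kt}
\end{equation}

\subsubsection*{The Index}

For $\xi\notin{\bf Z}$ the continuum is gapped, and $\cK(\infty)$ counts the zero modes of $\Delta_+$. The operator $\Delta_-$ has none. Using \eqref{fourier} and its derivative,
\begin{equation}
\cK(\infty)=\frac{\xi^2}{2}-\frac1{12}-\xi\Big(\{\xi\}-\frac12\Big)+\frac12B_2(\{\xi\})=\nu(\xi),
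\label{index}
\end{equation}
with $\nu$ defined in \eqref{nu}. This is the known number of zero modes \cite{Pope,JS}, and it checks both the sign and the normalisation of the flux. For non-integer $\xi$ it vanishes exactly when $|\xi|<1$.

\subsubsection*{Evaluating the Determinants}

Substitute \eqref{Kt} into \eqref{logD} and use \eqref{PV}. With $x_w=2\pi wmR$,
\begin{equation}
\begin{split}
\log D={}&\Big(\frac{\xi^2}{2}-\frac1{12}\Big)\log\frac{m^2}{\mu^2}\\
&-\sum_{w\geq1}\Big[\frac{2\xi\sin2\pi w\xi}{\pi w}K_0(x_w)+\frac{\cos2\pi w\xi}{2\pi^2w^2}\big(2K_0(x_w)+x_wK_1(x_w)\big)\Big].
\end{split}
\label{bessel}
\end{equation}
Compare this with the function $f$ in \eqref{f}. Since $K_0'=-K_1$, the quantity $\frac12(\frac R2\partial_R+\xi\partial_\xi-1)f$ equals the sum over $w$ in \eqref{bessel} plus
\[
\Big[\xi\Big(\{\xi\}-\frac12\Big)-\frac12B_2(\{\xi\})\Big]\log\frac{\mu^2}{m^2}.
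\]
By \eqref{index}, the logarithms then combine into the index, and
\begin{equation}
\log D(\xi,m)=\nu(\xi)\log\frac{m^2}{\mu^2}-\frac12\Big(\frac R2\,\partial_R+\xi\,\partial_\xi-1\Big)f(\xi;R,m).
\label{key}
\end{equation}
This identity is the central step. The first term comes from the zero modes, and the second has a finite limit as $m\to0$. In particular, \eqref{neutral} gives $D(0,0)=(\mu^2R^2/A_0)^{1/12}$. This confirms the form of the gravitational factor in \eqref{Z}, including the constant $A_0$.

Now sum over the spectrum. The function $f$ is periodic and $\lambda\cdot n$ is an integer, so $f(\lambda\cdot s)=f(\lambda\cdot u)$. Also $\frac R2\partial_R=y^0\partial_0$, and $\xi\partial_\xi$ acts as $(u^i+n^i)\partial_i$. The second term of \eqref{key} therefore sums to
\[
-4\pi^2\big(y^I\partial_I-1+n^i\partial_i\big)(\cF-\cF_{\rm cl})=-(T_0-T^{\rm cl}_0)-n\cdot(T-T^{\rm cl}).
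\]
Together with \eqref{Sn}, this gives
\begin{equation}
e^{-S_n}Z_n=\mu^2e^{-\tg}\,e^{i\pi\tau(n,n)}\,e^{-T_0-n\cdot T}\prod_\lambda\Big(\frac{m_\lambda}{\mu}\Big)^{2c_\lambda\nu(\lambda\cdot s)} .
\label{weight}
\end{equation}
Within a cell the exponents $\nu$ are constant. All dependence on $R$ and $u$ has been absorbed into the chiral coordinates of Section \ref{pert}, for every spectrum, mass and flux.

The dependence on $\mu$ gives a further check. From \eqref{Z} and \eqref{bessel}, $Z_n$ is proportional to $\mu$ raised to the power $b-\sum c_\lambda(\lambda\cdot s)^2$, where
\begin{equation}
b=2+\frac16\sum_\lambda c_\lambda=\frac{41-3n_V+n_C}{24}.
\end{equation}
The term quadratic in $s$ cancels the standard one-loop running of $\kappa$. The exponent $b$ agrees with the Gauss-Bonnet beta function for general matter quoted in Section 3.1 of \cite{TT}. It defines the invariant scale $\Lambda_{\rm grav}^b=\mu^be^{-\tg}$.

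\subsection{Zero Modes and Jacobians}\label{zero}

The classical theory has an R-symmetry under which the matter scalars have charge one, so that the mass terms are allowed and the matter fermions are neutral. A sector can contribute to $\cW$ only if its fermionic zero modes carry total R-charge two. A $k$-centre geometry has $2k$ gravitino zero modes \cite{TT}. In a self-dual background any gaugino zero modes have the same chirality, and hence the same R-charge. So we need $k=1$ and no gaugino zero modes.

This forces the gauge field to be abelian. A self-dual connection with generic holonomy is abelian at infinity \cite{CLS}. For any element $\epsilon$ of the Cartan algebra, solve $\nabla^2\varphi=0$ for an adjoint scalar with $\varphi\to\epsilon$ at infinity. Then $\nabla\varphi$ falls off as $|{\bf x}|^{-2}$, and is a normalisable solution of the linearised self-duality and gauge conditions. It is therefore annihilated by the vector operator, which is two copies of the gaugino operator $\Delta_+$. If there are no gaugino zero modes, $\nabla\varphi=0$. The connection is then preserved by a maximal torus, so it is abelian. Taub-NUT has only one normalisable harmonic two-form \cite{HHM}, which leaves the solutions \eqref{TN}.

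By \eqref{index}, the absence of gaugino zero modes means $|\alpha\cdot s|<1$ for all roots. This is the restriction on the sum in \eqref{main}. Matter zero modes are lifted by the masses and are already included in \eqref{weight}.

The zero modes that remain are the three translations and two Goldstinos of the pure theory. For these we use the result of Sections 4.3 and 4.4 of \cite{TT}. There the collective coordinates are integrated over, and the two-point function of the radion's fermionic partner is matched to a superpotential. The outcome is that an instanton of weight $e^{-S}Z$ generates
\begin{equation}
\cW=\frac{M_3}{2(4\pi)^{3/2}M^2}\;e^{-S}Z .
\label{convert}
\end{equation}
With flux, the zero modes acquire gauge field and gaugino components. These add terms of order $\kappa(s,s)$ to squared norms of order $M^2R^2$. The kinetic terms used in the matching are likewise those of the pure theory, up to corrections that vanish as $MR\to\infty$.

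Such corrections, and the mixing dropped earlier, cannot change the superpotential. The term of charge $(1,n)$ is proportional to $e^{-i\sigma_0-in\cdot\sigma}$. By holomorphy it is a constant multiple of $e^{-T_0-n\cdot T}$. We may evaluate that constant in the limit $MR\to\infty$ at fixed $n$, where \eqref{convert} applies.

\subsection{Computing the Superpotential}\label{super}

Insert \eqref{weight} into \eqref{convert} and sum over the allowed $n$. Only the chiral multiplets have $\nu\neq0$, and for them $2c_\lambda=\frac12$. The result is \eqref{main}, with
\begin{equation}
{\cal C}=\frac{M_3}{2(4\pi)^{3/2}}\,\frac{\mu^2}{M^2}\,e^{-\tg}.
\label{C}
\end{equation}
When there are charged fields, the coefficients hold to leading order in $g^2$. We now look at some special cases.

\subsubsection*{Photons}

Take $G=U(1)^r$ with no chiral multiplets. Every $n$ contributes, and the sum is
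\[
\Theta(z|\tau)=\sum_{n\in{\bf Z}^r}e^{i\pi\tau(n,n)+2\pi in\cdot z},\qquad z=-\frac{T}{2\pi i}=\tau u-\frac{\sigma}{2\pi}.
\]
Using \eqref{neutral} to move a constant out of $T_0$, we find
\begin{equation}
\cW=\cW_0\,e^{-{\cal S}}\,\Theta(z|\tau),\qquad
\cW_0=\frac{A_0^{(7+3r)/48}}{2(4\pi)^{3/2}}\,M_3\Big(\frac{\Lambda_{\rm grav}}{M}\Big)^{(41-3r)/24},
\label{Wtheta}
\end{equation}
where
\[
{\cal S}=2\pi^2M^2R^2-i\pi\tau(u,u)+\frac{7+3r}{48}\log(M^2R^2)+i\sigma_0 .
\]
The K\"ahler potential \eqref{K} is $K=-\log v+(7+3r)/24v$. Setting $r=0$ recovers the superpotential of \cite{TT}.

\subsubsection*{Massive Matter}

Now add massive chiral multiplets to the abelian theory. With $N_\rho=\lfloor\rho\cdot u\rfloor$,
\[
\nu(\rho\cdot u+\rho\cdot n)=\nu(\rho\cdot u)+\big(N_\rho+\tfrac12\big)\rho\cdot n+\tfrac12(\rho\cdot n)^2 .
\]
The exponent in \eqref{main} is still quadratic in $n$. The sum is therefore a constant times $\Theta(z|\hat\tau)$, with
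\begin{equation}
\hat\tau_{ij}=\tau_{ij}+\frac{i}{4\pi}\sum_\rho\rho_i\rho_j\log\frac{\mu}{m_\rho},\qquad
2\pi iz=-T+\frac12\sum_\rho\big(N_\rho+\tfrac12\big)\rho\,\log\frac{m_\rho}{\mu}.
\end{equation}
The matrix $\hat\tau$ is the gauge coupling in the deep infra-red. It appears for every value of $m_\rho R$, even when the matter is light compared with the Kaluza-Klein scale. The $N_\rho$ term in $z$ cancels the jump of $T$ across a wall, and $z=\hat\tau u-\sigma/2\pi$ up to Bessel terms that vanish exponentially for $m_\rho R\gg1$.

\subsubsection*{Massless Charged Fields}

A massless weight removes all terms with $|\rho\cdot(u+n)|>1$, just as a root does. If the roots and massless weights together span the weight space, the sum is finite. For example, $G=U(1)$ with one massless flavour of unit charge and $0<u<1$ gives
\[
\cW={\cal C}\,e^{-T_0}\big(1+e^{i\pi\tau+T}\big).
\]

For semisimple $G$ without matter, take $u$ in the fundamental alcove. The condition on the roots says that $u+n$ lies in a Weyl image of this alcove. Such $n$ are in one-to-one correspondence with the elements of the extended affine Weyl group that preserve the alcove. These form a group isomorphic to ${\bf Z}^r$ modulo the coroot lattice, which is $\pi_1(G)$. There are thus $|\pi_1(G)|$ terms.

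This count has a natural M-theory counterpart, which we mention only as a comparison. The NUT is identified in \cite{GS} with an M5-brane on the base of an elliptic fourfold. The torsion sections of the fibration are known to encode $\pi_1(G)$ \cite{MMTW}.

\subsection{The Potential}

We end with the vacua of the theories in which $G=U(1)^r$ and all chiral multiplets are massive. At large radius $m_\rho R\gg1$, and the matter only replaces $\tau$ by $\hat\tau$ and rescales $\cW_0$. So it is enough to study \eqref{Wtheta}.

The three-dimensional potential is \cite{dWHS}
\[
V=M_3\,e^K\big(|D\cW|^2-4|\cW|^2\big),\qquad D\cW=d\cW+\cW\,\partial K .
\]
From Section \ref{dual} we have $\partial K=-e_0/4\pi^2M^2$. Using \eqref{e} and $\cW\propto e^{-T_0}$, we can write $D\cW=\omega^Ie_I$ with
\[
\omega^0=-\frac{v+1}{4\pi^2M^2}\,\cW,\qquad \omega^i=\frac{\partial\cW}{\partial T_i}-u^i\cW .
\]
The metric \eqref{sigma} gives $|D\cW|^2=8\pi^2v\,h_{IJ}\omega^I\bar\omega^J$. The $h_{00}$ term is $v^2|\cW|^2$ at large $v$, which dominates $-4|\cW|^2$. Hence
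\begin{equation}
V=M_3|\cW_0|^2e^{-{\cal S}-\bar{\cal S}}\Big(v\,|\Theta|^2+2\kappa_{ij}\,{\cal D}^i\Theta\,\overline{{\cal D}^j\Theta}\Big)\big(1+O(1/v)\big),
\label{V}
\end{equation}
where ${\cal D}^i=\partial/\partial z_i+2\pi iu^i$.

The bracket is a positive definite Hermitian form in $\Theta$ and its first derivatives, with coefficients that vary as powers of $v$. The prefactor falls as $e^{-v}$. If $z$ does not solve \eqref{sing}, then $V>0$ and $\partial_v\log V=-1+O(1/v)$ at fixed $z$. Such a point is not stationary, and the circle grows. If $z$ does solve \eqref{sing}, then $\cW=d\cW=0$ for every $T_0$. Supersymmetry is unbroken and $V$ attains its minimum value of zero, whatever the corrections to $K$. We conclude:

\begin{quote}
\emph{At large radius, the stationary points of the potential are exactly the singular points of the theta divisor $\Theta(z|\hat\tau)=0$, with $R$ and $\sigma_0$ arbitrary. Each is a supersymmetric Minkowski vacuum.}
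\end{quote}

The conditions \eqref{sing} are $r+1$ equations for $r$ unknowns, as is usual in the presence of an R-symmetry \cite{NS}. For $r=1$ the zeros of $\Theta$ are simple and there is never a vacuum. For $r\geq2$ the theta divisor is smooth for generic $\hat\tau$, and singular on a hypersurface in the space of couplings \cite{AM,GH}. This hypersurface contains every block-diagonal $\hat\tau$, since $\Theta$ then factorises and is singular wherever both factors vanish.

\subsubsection*{Two Photons}

The simplest stable theory has two photons with $\tau_{12}=0$, and arbitrary $\tau_{11}$ and $\tau_{22}$. Each factor of $\Theta$ vanishes at $z_i=\frac12(1+\tau_{ii})$, so the vacuum lies at
\begin{equation}
u^1=u^2=\tfrac12,\qquad \sigma_1=\sigma_2=\pi .
\label{vac}
\end{equation}
The four lightest instantons, with $s=(\pm\frac12,\pm\frac12)$, have equal real action there and cancel. For small kinetic mixing, the heat equation $2\pi i\,\partial\Theta/\partial\tau_{12}=\partial_{z_1}\partial_{z_2}\Theta$ gives, near this point,
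\[
\cW\propto e^{-{\cal S}}\Big(\delta z_1\,\delta z_2+\frac{\tau_{12}}{2\pi i}+\dots\Big).
\]
At $\tau_{12}=0$ the Wilson lines and dual photons become massive and ${\cal S}$ stays flat. Any small mixing restores the runaway.

The condition $\tau_{12}=0$ is enforced by charge conjugation of each photon separately, and these symmetries protect the vacuum beyond one loop. A large gauge transformation acts as $u\to u+n$ and $\sigma_0\to\sigma_0+n\cdot\sigma$. Combining one with conjugation of the first photon gives the symmetry
\[
u^1\to1-u^1,\qquad \sigma_1\to2\pi-\sigma_1,\qquad \sigma_0\to\sigma_0-\sigma_1 .
\]
On the locus $u^1=\frac12$, $\sigma_1=\pi$, this only reverses the sign of $e^{-i\sigma_0}$. A superpotential of unit NUT charge must therefore vanish there. The same holds for the second photon. Since $\cW$ vanishes on two transverse hypersurfaces, $\cW=d\cW=0$ on their intersection \eqref{vac}, to all orders in the loop expansion.

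Terms with $k\geq2$ are excluded by the R-symmetry. An ultra-violet completion that breaks this symmetry could generate a term of order $e^{-2{\cal S}}$, and we have not computed such effects. Within the supergravity theory studied here, two unmixed photons are enough to make ${\bf R}^{1,2}\times{\bf S}^1$ a supersymmetric ground state at every large radius.

\end{document}
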